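\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\title[The bound in Avdonin's theorem]{A short proof of the lower Riesz basis bound in Avdonin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Avdonin's theorem together with the lower Riesz basis bound of Alemany and Nitzan. Multiplying Laplace transforms by a rational function reduces the problem to Kadetz' theorem, and no Hardy space theory is needed. The same argument improves the decay of the bound from exponential to polynomial in the length of the averaging blocks.
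\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\{\lambda_n\}_{n\in\Z}$ be a real sequence which is \textit{uniformly discrete}, meaning that its \textit{separation constant}
\[
\delta(\Lambda):=\inf_{n\neq k}|\lambda_n-\lambda_k|
\]
is positive. Write $e_\lambda(t):=e^{2\pi i\lambda t}$ and $E(\Lambda):=\{e_\lambda\}_{\lambda\in\Lambda}$. The system $E(\Lambda)$ is a \textit{Riesz basis} in $L^2[0,1]$ when it is complete and, for some $A,B>0$, all finite sums satisfy
\[
A\sum|a_n|^2\leq\Big\|\sum a_ne_{\lambda_n}\Big\|^2_{L^2[0,1]}\leq B\sum|a_n|^2 .
\]
The optimal constants, $A(\Lambda)$ and $B(\Lambda)$, are the \textit{lower and upper Riesz basis bounds}. Separation alone controls the upper bound, so our concern is with the lower one.

Kadetz \cite{Kadetz} proved that $E(\Lambda)$ is a Riesz basis whenever $\sup|\lambda_n-n|<1/4$. Avdonin \cite{Avdonin} found that for uniformly discrete sequences this condition is needed only on average. It suffices that, for some $L>0$ and $N\in\N$, the perturbations $\mu_n:=\lambda_n-n$ satisfy
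\begin{equation}\label{avd}
\sup_n|\mu_n|\leq L\qquad\text{and}\qquad
\mu^*:=\sup_{m\in\Z}\Big|\frac1N\sum_{n=mN}^{(m+1)N-1}\mu_n\Big|<\frac14 .
\end{equation}
Lindner \cite{Lindner} gave an explicit, doubly exponentially small, estimate for $A(\Lambda)$ under these conditions. Alemany and Nitzan \cite[Theorem 4.2]{AN} removed one exponential by showing that, with $\delta=\delta(\Lambda)$,
\begin{equation}\label{AN}
A(\Lambda)\geq\frac1{7\delta}\,e^{-\frac{960\pi L^2N}{\delta(1-4\mu^*)^2}}\sin^2\frac\pi4(1-4\mu^*).
\end{equation}
Their proof follows the approach of Pavlov \cite{Pav} and Hru\v{s}\v{c}\"{e}v \cite{Hrusch} (see also \cite{HNP}). The problem is moved to a pair of model spaces and then to the Riesz projection in a weighted space. The norm of this projection is bounded through the Helson--Szeg\H{o} decomposition, which in turn is obtained by estimating the argument of an infinite Blaschke product.

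Here we prove Avdonin's theorem and the estimate (\ref{AN}) without any of these tools. Let $\Gamma=\{\gamma_n\}$ be the sequence obtained when each $\mu_n$ is replaced by its block average, so that Kadetz' theorem applies to $\Gamma$. Multiplying Laplace transforms by a finite product
\[
R(z)=\prod\frac{z-\lambda_n}{z-\gamma_n}
\]
turns a sum $f$ with frequencies in $\Lambda$ into a sum $g$ with frequencies in $\Gamma$. As the two sequences have equal sums over each block, $|R|$ is bounded above and below on a horizontal line. This makes the norms of $f$ and $g$ comparable on \textit{each} interval $[0,T]$. Now Ingham's inequality controls the coefficients of $f$ by its norm on a long interval, and for $g$ we can pass from the long interval to $[0,1]$ because $E(\Gamma)$ is a Riesz basis. In Theorem \ref{thm:main} this gives
\begin{equation}\label{new}
A(\Lambda)\geq\frac17\,e^{-20\pi\sqrt{L(N+L)/\delta}}\,\sin^2\frac\pi4(1-4\mu^*),
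\end{equation}
and (\ref{AN}) follows in a few lines. Choosing another horizontal line gives, in Corollary \ref{cor:poly},
\begin{equation}\label{poly}
A(\Lambda)\geq\Big(\frac{\delta}{150(N+L)}\Big)^{16L+8}\sin^2\frac\pi4(1-4\mu^*).
\end{equation}

\begin{remark}
Several ingredients are borrowed. The idea of splitting off the block averages and comparing canonical products goes back, to our knowledge, to Avdonin \cite{Avdonin}, who combined it with the theory of sine-type functions. Exchanging one frequency for another by a factor $(z-\lambda)/(z-\gamma)$ is a classical device in completeness problems \cite{Levinson, Young}, and is an instance of a multiplier between model spaces \cite{Crofoot}. The shift off the real axis is used in \cite{Pav}, and we take the use of Ingham's inequality on $[0,2/\delta]$ from \cite{AN}. Pavlov's criterion implies that sequences with comparable generating functions give Riesz bases simultaneously. Our contribution is the direct, quantitative form of this principle in Proposition \ref{prop:transfer}. We neither use nor reprove the criterion in establishing (\ref{AN})--(\ref{poly}).
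\end{remark}

The paper is arranged as follows. Section 2 shows how the Riesz basis property passes from one sequence to another. Section 3 completes the proof of (\ref{AN}) and (\ref{new}). Section 4, which is not needed for that proof, contains the polynomial bound, a bound for averaged perturbations of general Riesz bases, and a short derivation of the estimate in \cite{AN} for sine-type functions.

\section{Riesz bases and rational multipliers}

In this section we record two classical estimates and then compare two exponential systems by means of a rational function. We abbreviate $\|f\|_T:=\|f\|_{L^2[0,T]}$. Note that translating an exponential sum with real frequencies does not change the moduli of its coefficients. Riesz-type inequalities therefore depend only on the length of the interval.

\subsection{Two classical estimates}

The next two lemmas are due to Ingham \cite{Ingham} and Kadetz \cite{Kadetz}. We recall their standard proofs (see \cite{Young}) so that the constants can be checked.

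\begin{lemma}\label{lem:ingham}
If $\delta(\Lambda)\geq\delta>0$, then every finite sum $f=\sum a_ne_{\lambda_n}$ satisfies
\[
\|f\|^2_{2/\delta}\geq\frac3{\pi\delta}\sum|a_n|^2 .
\]
If $\delta\leq1$, then also $\|f\|_1^2\leq\frac3\delta\sum|a_n|^2$.
\end{lemma}

\begin{proof}
Let $\chi(t)=\cos(\pi\delta t/2)\1_{[-1/\delta,1/\delta]}(t)$. Then
\[
\int_\R\chi e_\xi=\frac4{\pi\delta}\cdot\frac{\cos(2\pi\xi/\delta)}{1-16\xi^2/\delta^2}.
\]
Expand $\int\chi|f|^2$ and use $2\sum_{j\geq1}(16j^2-1)^{-1}\leq1/4$ for the off-diagonal terms. The integral is seen to lie between $\frac3{\pi\delta}\sum|a_n|^2$ and $\frac5{\pi\delta}\sum|a_n|^2$. Finally, $\chi\leq1$, and $\chi\geq1/\sqrt2$ on $[-\frac12,\frac12]$ if $\delta\leq1$.
\end{proof}

\begin{lemma}\label{lem:kadetz}
If $\Gamma=\{\gamma_n\}\subseteq\R$ and $|\gamma_n-n|\leq\mu<1/4$ for all $n$, then $E(\Gamma)$ is a Riesz basis in $L^2[0,1]$, with
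\[
A(\Gamma)\geq2\sin^2\frac\pi4(1-4\mu)\qquad\text{and}\qquad B(\Gamma)\leq4 .
\]
\end{lemma}

\begin{proof}
For $|t|\leq1/2$ and $|\nu|\leq\mu$ we have the Fourier expansion
\[
\begin{aligned}
1-e_\nu(t)=1-\frac{\sin\pi\nu}{\pi\nu}&+\sum_{j\geq1}\frac{(-1)^j2\nu\sin\pi\nu}{\pi(j^2-\nu^2)}\cos2\pi jt\\
&+i\sum_{j\geq1}\frac{(-1)^j2\nu\cos\pi\nu}{\pi((j-\frac12)^2-\nu^2)}\sin(2j-1)\pi t .
\end{aligned}
\]
The moduli of the coefficients increase with $|\nu|$. For $\nu=\mu$ they add up to $q=1-\cos\pi\mu+\sin\pi\mu<1$, as one sees by putting $t=1/2$. Take $\nu=\gamma_n-n$. By the triangle inequality and Parseval's identity, the map $e_n\mapsto e_n-e_{\gamma_n}$ has norm at most $q$ on $L^2[-\frac12,\frac12]$. So $e_n\mapsto e_{\gamma_n}$ is an isomorphism, with bounds $(1\pm q)^2$.
\end{proof}

\subsection{Rational multipliers}

For a function on $[0,\infty)$ we use the Laplace transform in the form
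\[
\widehat f(z):=\int_0^\infty f(t)e^{-2\pi izt}\,dt .
\]
It takes the convolution $(k*f)(t)=\int_0^tk(t-s)f(s)\,ds$ to the product $\widehat k\widehat f$. For bounded $f$ and $y>0$, Plancherel's theorem reads
\begin{equation}\label{planch}
\int_0^\infty|f(t)|^2e^{-4\pi yt}\,dt=\int_\R|\widehat f(x-iy)|^2\,dx .
\end{equation}

An \textit{exponential sum} is a finite linear combination of functions $e_\zeta$, $\zeta\in\C$. Since $\widehat{e_\zeta}(z)=1/(2\pi i(z-\zeta))$ for $\operatorname{Im}z<\operatorname{Im}\zeta$, we regard its transform as a rational function. For a finite set $X\subseteq\C$ put $P_X(z):=\prod_{\zeta\in X}(z-\zeta)$. By partial fractions,
\begin{equation}\label{pf}
f\in\spn E(X)\iff\widehat f=p/P_X\ \text{ for a polynomial $p$ with }\deg p<|X| .
\end{equation}

\begin{lemma}\label{lem:mult}
Let $X,Y\subseteq\R$ be finite sets with $|X|=|Y|$. Assume that for some $y,\kappa>0$ the function $R=P_X/P_Y$ satisfies
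\begin{equation}\label{line}
e^{-\kappa}\leq|R(x-iy)|\leq e^{\kappa}\qquad\forall x\in\R .
\end{equation}
If $f,g$ are exponential sums with $\widehat g=R\widehat f$, then for every $T>0$
\[
e^{-\kappa-2\pi yT}\|f\|_T\leq\|g\|_T\leq e^{\kappa+2\pi yT}\|f\|_T .
\]
\end{lemma}

\begin{proof}
By (\ref{pf}) we have $R=1+\widehat k$ with $k\in\spn E(Y)$, and so $g=f+k*f$. Put $f_0=f\1_{[0,T]}$ and $g_0=f_0+k*f_0$. Then $g_0$ is bounded, $\widehat{g_0}=R\widehat{f_0}$, and $g_0=g$ on $[0,T]$. Hence (\ref{planch}) and (\ref{line}) give
\[
e^{-4\pi yT}\|g\|_T^2\leq\int_0^\infty|g_0|^2e^{-4\pi yt}\,dt\leq e^{2\kappa}\int_0^\infty|f_0|^2e^{-4\pi yt}\,dt\leq e^{2\kappa}\|f\|_T^2 .
\]
For the other inequality, interchange $X$ and $Y$.
\end{proof}

\subsection{A comparison of two exponential systems}

Given real sequences $\Lambda=\{\lambda_n\}$, $\Gamma=\{\gamma_n\}$ and a finite set $I\subseteq\Z$, denote
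\[
R_I(z):=\prod_{n\in I}\frac{z-\lambda_n}{z-\gamma_n}.
\]

\begin{proposition}\label{prop:transfer}
Let $E(\Gamma)$ be a Riesz basis in $L^2[0,1]$, and let $\delta(\Lambda)\geq\delta$, where $0<\delta\leq1$. Fix $y,\kappa>0$, and assume that every finite subset of $\Z$ lies in a finite set $I$ for which $R_I$ satisfies (\ref{line}). Then $E(\Lambda)$ is a Riesz basis in $L^2[0,1]$ and
\[
A(\Lambda)\geq\frac{A(\Gamma)}{\pi B(\Gamma)}\,e^{-4\kappa-12\pi y/\delta}.
\]
\end{proposition}

\begin{proof}
Let $f=\sum_{n\in I}a_ne_{\lambda_n}$, where we enlarge $I$ so that $R_I$ satisfies (\ref{line}). By (\ref{pf}), $R_I\widehat f$ is the transform of a sum $g=\sum_{n\in I}c_ne_{\gamma_n}$. Put $T=2/\delta$. At most $T+1\leq3/\delta$ unit intervals cover $[0,T]$, so
\[
\|g\|_T^2\leq\frac3\delta B(\Gamma)\sum|c_n|^2\leq\frac3\delta\,\frac{B(\Gamma)}{A(\Gamma)}\|g\|_1^2 .
\]
Apply Lemma \ref{lem:ingham}, and then Lemma \ref{lem:mult} on $[0,T]$ and on $[0,1]$:
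\[
\frac3{\pi\delta}\sum|a_n|^2\leq\|f\|_T^2\leq e^{2\kappa+4\pi yT}\|g\|_T^2\leq\frac3\delta\,\frac{B(\Gamma)}{A(\Gamma)}\,e^{4\kappa+4\pi y(T+1)}\|f\|_1^2 .
\]
This is the required lower bound. The upper bound is in Lemma \ref{lem:ingham}.

To prove completeness, fix $\zeta\in\Z-iy$ and $\varepsilon>0$. Choose $g=\sum_{n\in I}c_ne_{\gamma_n}$ with $\|e_\zeta-g\|_1<\varepsilon$, and enlarge $I$ as before. By (\ref{pf}), and a comparison of residues at $\zeta$, the function $(\widehat{e_\zeta}-\widehat g)/R_I$ is the transform of $(e_\zeta-f)/R_I(\zeta)$ for some $f\in\spn E(\Lambda)$. Lemma \ref{lem:mult} gives
\[
\|e_\zeta-f\|_1\leq|R_I(\zeta)|\,e^{\kappa+2\pi y}\varepsilon\leq e^{2\kappa+2\pi y}\varepsilon .
\]
Thus the closed span of $E(\Lambda)$ contains the complete system $\{e^{2\pi yt}e_n(t)\}_{n\in\Z}$.
\end{proof}

\section{The lower bound in Avdonin's theorem}

In this section we check the hypothesis of Proposition \ref{prop:transfer} for a sequence $\Lambda$ satisfying (\ref{avd}). For $m\in\Z$ define
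\[
I_m:=\{mN,\dots,(m+1)N-1\},\qquad\nu_m:=\frac1N\sum_{n\in I_m}\mu_n,
\]
and let $\gamma_n:=n+\nu_m$ for $n\in I_m$.

\begin{lemma}\label{lem:blocks}
If $I$ is a finite union of blocks $I_m$, then for all $x\in\R$ and $y>0$
\[
\big|\log|R_I(x-iy)|\big|\leq\frac{2\pi L(N+L)}{y}.
\]
\end{lemma}

\begin{proof}
Put $\phi(t)=\log|x-iy-t|$, so that $|\phi''(t)|\leq|x-iy-t|^{-2}$ and $\int_\R|\phi''|\leq\pi/y$. Fix $m$. For $n\in I_m$, both $\lambda_n$ and $\gamma_n$ lie in
\[
J_m:=[mN-L,\,(m+1)N+L].
\]
The differences $d_n=\lambda_n-\gamma_n=\mu_n-\nu_m$ have sum zero over $I_m$. Also $\sum d_n^2\leq\sum\mu_n^2\leq NL^2$, whence $\sum|d_n|\leq NL$. By the mean value theorem there are points $\xi_n\in J_m$ with
\[
\Big|\sum_{n\in I_m}\big(\phi(\lambda_n)-\phi(\gamma_n)\big)\Big|=\Big|\sum_{n\in I_m}d_n\big(\phi'(\xi_n)-\phi'(mN)\big)\Big|\leq NL\int_{J_m}|\phi''| .
\]
Sum over $m$, noting that no point belongs to more than $2+2L/N$ of the intervals $J_m$.
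\end{proof}

\begin{theorem}\label{thm:main}
Let $\Lambda\subseteq\R$ be a uniformly discrete sequence satisfying (\ref{avd}), and let $\delta=\delta(\Lambda)$. Then $E(\Lambda)$ is a Riesz basis in $L^2[0,1]$, and the estimates (\ref{AN}) and (\ref{new}) both hold.
\end{theorem}

\begin{proof}
For every $j$, the points $\lambda_0,\dots,\lambda_j$ lie in an interval of length $j+2L$. Hence $\delta\leq1$. Since $|\gamma_n-n|\leq\mu^*$, Lemma \ref{lem:kadetz} shows that $E(\Gamma)$ is a Riesz basis and that
\begin{equation}\label{ratio}
\frac{A(\Gamma)}{\pi B(\Gamma)}\geq\frac1{2\pi}\sin^2\frac\pi4(1-4\mu^*).
\end{equation}
By Lemma \ref{lem:blocks}, Proposition \ref{prop:transfer} applies with any $y>0$ and $\kappa=2\pi L(N+L)/y$. So $E(\Lambda)$ is a Riesz basis, and the choice $y=\sqrt{L(N+L)\delta}$ gives (\ref{new}).

It remains to deduce (\ref{AN}). If $L\geq1/8$, put $s=L\sqrt{N/\delta}\geq1/8$. Then $L(N+L)\leq9L^2N$ and $1/\delta\leq64s^2$, so
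\[
20\pi\sqrt{L(N+L)/\delta}+\log\frac1\delta\leq60\pi s+64s^2\leq960\pi s^2 .
\]
Thus (\ref{new}) implies (\ref{AN}). If $L<1/8$, then $\delta\geq3/4$, and Lemma \ref{lem:kadetz}, applied to $\Lambda$ itself, gives $A(\Lambda)\geq2\sin^2(\pi/8)>1/4>1/(7\delta)$.
\end{proof}

\begin{remark}
The threshold $1/4$ and the factor $\sin^2\frac\pi4(1-4\mu^*)$ enter the proof only through Lemma \ref{lem:kadetz}. The lower bound in that lemma is sharp, see \cite[Theorem 1]{ABM}.
\end{remark}

\section{Riesz basis bounds in some related results}

In this section we give three further uses of the method.

\subsection{Dependence on the block length}

Working on a line close to the real axis removes the exponential dependence on $N$.

\begin{corollary}\label{cor:poly}
Under the assumptions of Theorem \ref{thm:main}, the estimate (\ref{poly}) holds.
\end{corollary}

\begin{proof}
Put $y_1=N+L>\delta$ and fix $x\in\R$. The function
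\[
\psi(t)=\log|x-i\delta-t|-\log|x-iy_1-t|
\]
decreases from $0$ to $-\log(y_1/\delta)$ and then increases back to $0$. No point belongs to more than $2L+1$ of the intervals $[n-L,n+L]$, and so
\[
\sum_n|\psi(\lambda_n)-\psi(\gamma_n)|\leq\sum_n\int_{n-L}^{n+L}|\psi'|\leq(4L+2)\log\frac{y_1}\delta .
\]
Together with Lemma \ref{lem:blocks} at height $y_1$, this shows that Proposition \ref{prop:transfer} applies with $y=\delta$ and $\kappa=2\pi L+(4L+2)\log(y_1/\delta)$. Now use (\ref{ratio}) and $2\pi e^{12\pi+8\pi L}\leq150^{16L+8}$.
\end{proof}

A power of $N$ with exponent proportional to $L$ cannot be avoided.

\begin{example}
Let $L\in\N$ and let $N\geq8L$ be even. There is a sequence satisfying (\ref{avd}), with $\delta(\Lambda)=1/2$ and $\mu^*=0$, for which $A(\Lambda)\leq C(L)N^{-4L}$.
\end{example}

\begin{proof}
Put $\mu_n=-1/2$ for $0\leq n<L$ and $\mu_n=-L$ for $L\leq n<N/2$. Extend this to $I_0$ by $\mu_{N-1-n}=-\mu_n$, and let $\mu_n=0$ outside $I_0$. Then $\Lambda$ arises from $\Z$ by deleting the integers in $[N/2-L,N/2+L)$ and adding $2L$ half-integers, each at distance at least $N/4$ from the deleted points.

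The function $h=e_{N/2-L}(1-e_1)^{2L-1}$ has $\|h\|_1\geq1$ and is orthogonal to $e_\lambda$ for every $\lambda\in\Lambda\cap\Z$. Since $(1-e_1)^{2L-1}$ vanishes to order $2L-1$ at $0$ and at $1$, integration by parts gives $|\langle h,e_\lambda\rangle|\leq C'(L)N^{-2L}$ at the added points. The claim follows from the frame inequality $A(\Lambda)\|h\|_1^2\leq\sum_{\lambda\in\Lambda}|\langle h,e_\lambda\rangle|^2$, which every Riesz basis satisfies.
\end{proof}

\subsection{Perturbations of general Riesz bases}

In \cite[Remark 4.8]{AN} the problem is raised of estimating the lower bound for an averaged perturbation of an arbitrary exponential Riesz basis in terms of the bound of the original basis. Proposition \ref{prop:transfer} gives such an estimate.

\begin{corollary}
Let $\Omega=\{\omega_n\}_{n\in\Z}\subseteq\R$ be increasing, and let $E(\Omega)$ be a Riesz basis in $L^2[0,1]$. Let $\lambda_n=\omega_n+\mu_n$, where $|\mu_n|\leq L$, $L>0$, and $\delta(\Lambda)\geq\delta$ with $0<\delta\leq1$. Define $\mu^*$ as in (\ref{avd}) and assume that
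\[
q:=\sqrt{B(\Omega)}\,(e^{\pi\mu^*}-1)<\sqrt{A(\Omega)} .
\]
Then $E(\Lambda)$ is a Riesz basis in $L^2[0,1]$ and
\[
A(\Lambda)\geq\frac{\big(\sqrt{A(\Omega)}-q\big)^2}{4\pi B(\Omega)}\,e^{-20\pi\sqrt{K/\delta}},\qquad K:=L\Big(N+\frac L{\delta(\Omega)}\Big).
\]
\end{corollary}

\begin{proof}
Put $\gamma_n=\omega_n+\nu_m$ for $n\in I_m$. As in \cite{DE}, expanding $e^{2\pi i\nu_mt}-1$ in a Taylor series shows that $\|\sum c_n(e_{\gamma_n}-e_{\omega_n})\|\leq q\|c\|_{\ell^2}$ in $L^2[-\frac12,\frac12]$. Hence $E(\Gamma)$ is a Riesz basis, with $A(\Gamma)\geq(\sqrt{A(\Omega)}-q)^2$ and $B(\Gamma)\leq4B(\Omega)$.

Repeat the proof of Lemma \ref{lem:blocks} with $J_m=[\omega_{mN}-L,\omega_{(m+1)N-1}+L]$, and with $\phi'(\omega_{mN})$ in place of $\phi'(mN)$. No point lies in more than $2+2L/(N\delta(\Omega))$ of these intervals, so we may take $\kappa=2\pi K/y$. Apply Proposition \ref{prop:transfer} with $y=\sqrt{K\delta}$.
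\end{proof}

\subsection{Generating functions and sine-type functions}

Truncating an exponential sum, as in Lemma \ref{lem:mult}, also leads directly to the inequality behind the other estimates of \cite{AN}. Here we take the basis property as given.

Let $E(\Lambda)$ be a Riesz basis in $L^2[0,1]$. It is classical that $\Lambda$ has a \textit{generating function}: an entire function $F$ with zero set $\Lambda$ such that, for each $\lambda\in\Lambda$, the quotient $F(z)/(z-\lambda)$ is the transform of a function in $L^2[0,1]$ (see \cite{HNP}). Fix $y>0$ and put $w(x)=|F(x-iy)|^2$. Let $C_w$ be the least constant such that
\begin{equation}\label{riesz}
\int_\R\frac{|u|^2}w\leq C_w^2\int_\R\frac{|u+v|^2}w
\end{equation}
whenever $u,v\in L^2(\R)\cap L^2_{1/w}(\R)$ are Fourier transforms of functions supported on $(-\infty,0]$ and $[0,\infty)$ respectively. Thus $C_w$ is the norm of the Riesz projection in $L^2_{1/w}(\R)$ or, by duality, in $L^2_w(\R)$.

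\begin{proposition}
With $\delta=\delta(\Lambda)$ we have $A(\Lambda)\geq\frac3{\pi\delta}e^{-8\pi y/\delta}C_w^{-2}$. In particular, if $F$ is a sine-type function with $0<m\leq w\leq M$, then
\[
A(\Lambda)\geq\frac3{\pi\delta}\,\frac mM\,e^{-8\pi y/\delta}.
\]
\end{proposition}

\begin{proof}
Let $f=\sum a_ne_{\lambda_n}$ be a finite sum, and put $f_0=f\1_{[0,1]}$ and $f_1(t)=f(t+1)$. Then
\[
F\widehat{f_0}=F\widehat f-e^{-2\pi iz}F\widehat{f_1}.
\]
On the line $\operatorname{Im}z=-y$, the two terms on the right are Fourier transforms of $L^2$ functions supported on $[0,1]$ and $[1,2]$. After multiplying both by $e^{2\pi ix}$ we may apply (\ref{riesz}). With Lemma \ref{lem:ingham} and (\ref{planch}), this gives
\[
\begin{aligned}
\frac3{\pi\delta}e^{-8\pi y/\delta}\sum|a_n|^2&\leq\int_\R|\widehat f(x-iy)|^2\,dx\\
&\leq C_w^2\int_\R|\widehat{f_0}(x-iy)|^2\,dx\leq C_w^2\|f\|_1^2 .
\end{aligned}
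\]
If $m\leq w\leq M$, then $C_w^2\leq M/m$, because $u$ and $v$ are orthogonal in $L^2(\R)$.
\end{proof}

\end{document}
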